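\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ {\sc Step #1.} {\it #2}\par\noindent}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Global regularity of strongly singular alignment in large crowds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q70, 35Q35, 35R11, 35B65}
\keywords{Cucker-Smale model, Euler-alignment system, global regularity, Riesz potentials, mean-field limit}

\begin{document}

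\begin{abstract}
We study Cucker-Smale dynamics with the strongly singular weight $|x|^{-\alpha}$, $d<\alpha<d+2$, and with attraction and repulsion, on the torus of any dimension $d\ge2$, when the total mass is large. First, we prove that the limiting hydrodynamic system has a unique global smooth solution for every smooth positive initial density, with no smallness or symmetry assumption. The attractive potential may be as singular as $|x|^{2-\alpha}$, beyond which the linearised problem is ill-posed. In particular, singular alignment prevents finite-time Newtonian collapse. Second, for repulsive Riesz potentials more singular than $|x|^{2-\alpha}$, we show that the full Euler-alignment system has a global smooth flocking solution for arbitrary smooth non-vacuum profiles once the mass is large enough. Third, we derive the limiting system directly from the particles, for all times, with a rate, and without assuming that the initial velocities are monokinetic. The main tool is a maximum principle for the quotient $(-\Delta)^{(\alpha-d)/2}\rho/\rho$.
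\end{abstract}

\maketitle

\section{Introduction}

In the Cucker-Smale (CS) model \cite{CS} each particle steers towards the velocities of the others, with an intensity given by a communication weight. A weight that is singular at the origin rules out collisions \cite{CCMP} and, in dimension one, shocks \cite{DKRT,ST}. {\sc Fabisiak and Peszek} \cite{FP} showed that a non-integrable singularity also forces kinetic solutions to be monokinetic, so that large crowds have to be described hydrodynamically. They obtained weak solutions of the hydrodynamic system as limits of particles for $d=1$, and conditionally for $d=2$. In higher dimensions one would like a macroscopic description that is globally well-posed for large data and provably governs the particles. We give one in the regime of large total mass.

Consider $N$ particles of total mass $1/\e$ on $\T^d=\R^d/\Z^d$, $d\ge 2$, which interact by alignment and through a potential $U$:
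\begin{equation}\label{micro}
\begin{cases}
\dot x_i=v_i,\\
\e\dot v_i=\displaystyle\frac1N\sum_{j\ne i}\Big(\psi(x_i-x_j)(v_j-v_i)-\nabla U(x_i-x_j)\Big).
\end{cases}
\end{equation}
The choice $\e=1/N$ describes a growing crowd in which the force between two individuals stays fixed. The weight is
\[
\psi(x)=c_{d,s}\sum_{n\in\Z^d}|x+n|^{-\alpha},\qquad \alpha=d+s,\quad 0<s<2,
\]
normalised to be the kernel of $\Lambda^s$, where $\Lambda=(-\Delta)^{1/2}$.

For $\tau\in[0,2]$ let $G_\tau$ be the kernel of $\Lambda^{\tau-2}$. If $\tau<2$, then near the origin $G_\tau$ is a smooth function plus a positive multiple of $|x|^{2-d-\tau}$ (of $-\log|x|$ if $d=2$ and $\tau=0$). Thus $G_0$ is the Coulomb potential, while $G_2=\delta_0-1$ produces the pressure $\rho^2/2$. We always assume that
\begin{equation}\label{U}
U=G_\sigma+U_1,\qquad U_1=\sum_{j}b_jG_{\tau_j}+U_{\rm sm},\qquad 0\le\tau_j\le s\le\sigma\le2,
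\end{equation}
where the sum is finite, $b_j\in\R$, and $U_{\rm sm}$ is smooth and even. For $\sigma=s$ the term $G_\sigma$ can be cancelled by $U_1$, so purely attractive potentials are included. By the {\it repulsive case} we mean $U=G_\sigma$ with $\sigma>s$.

The hydrodynamic counterpart of \eqref{micro} is the fractional Euler-alignment system
\begin{equation}\label{macro}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\e(\partial_tu+u\cdot\nabla u)=L_\rho u-\nabla U*\rho,
\end{cases}
\qquad \int\rho\dd x=1,\quad\int\rho u\dd x=0,
\end{equation}
where
\[
L_\rho u(x):={\rm p.v.}\int_{\T^d}\psi(x-y)(u(y)-u(x))\rho(y)\dd y=-\Lambda^s(\rho u)+u\Lambda^s\rho .
\]
Momentum is conserved, and setting it to zero is a choice of Galilean frame.

\subsection{Global regularity}
As the mass tends to infinity, \eqref{macro} formally becomes
\begin{equation}\label{limit}
\partial_t\rho+\dv(\rho u)=0,\qquad L_\rho u=\nabla U*\rho,\qquad \int\rho u\dd x=0 .
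\end{equation}
Here the velocity solves a nonlocal elliptic equation whose coefficient is the transported density. This equation degenerates if the density concentrates or vanishes. Our main theorem says that neither happens in finite time.

\begin{theo}\label{main1}
Let $d\ge2$, $d<\alpha<d+2$, and let $U$ satisfy \eqref{U}. For every probability density $0<\rho_0\in C^\infty(\T^d)$, system \eqref{limit} has a unique smooth solution with positive density on $[0,\infty)\times\T^d$. It satisfies
\[
C^{-1}e^{-Ct}\le\rho(t,x)\le Ce^{Ct}.
\]
In the repulsive case $\rho-1$, $u$ and $\partial_tu$ decay exponentially in every $C^m(\T^d)$, and $\|\rho(t)\|_\infty\le C'(1+t^{-d/(\sigma-s)})$ with $C'$ independent of $\rho_0$.
\end{theo}

Let us explain the mechanism. The one-dimensional theory \cite{DKRT,ST,KT} rests on the quantity $e=\dv u-\Lambda^s\rho$. For $\e=1$ and $U=0$ it obeys
\[
\partial_te+\dv(ue)=(\dv u)^2-{\rm tr}\big((\nabla u)^2\big).
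\]
The right-hand side vanishes if $d=1$ and is the known obstruction if $d\ge2$. However, it comes entirely from inertia. Without inertia the identity closes in every dimension.

\medskip
\begin{mdframed}
For a smooth solution of \eqref{limit}, the quotient $q=\Lambda^s\rho/\rho$ satisfies
\begin{equation}\label{qeq}
\partial_tq+u\cdot\nabla q=\frac{\Delta U*\rho}{\rho}.
\end{equation}
\end{mdframed}
\medskip

Two difficulties remain. The right-hand side of \eqref{qeq} contains $-\Lambda^\sigma\rho/\rho$, which may be of higher order than $q$. Using complete Bernstein functions, we show that it has the favourable sign at both extrema of $q$. Next, a bound on $q$ gives only $s$ derivatives of $\rho$, which need not make $u$ Lipschitz. We show that it nevertheless controls all Sobolev norms.

\begin{rem}[Sharpness]\rm
For $U=-G_\tau$, the linearisation of \eqref{limit} at $\rho=1$ is $\partial_t\varrho=\Lambda^{\tau-s}\varrho$. It is ill-posed in Sobolev spaces if $\tau>s$, which explains the restriction $\tau_j\le s$.

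The singularity of $\psi$ is essential. If $\psi\equiv1$ and $U=-G_0$, then \eqref{limit} is the Newtonian aggregation equation. There $\dot\rho=\rho(\rho-1)$ along trajectories, so every non-constant solution blows up. With the singular weight, \eqref{qeq} gives $\dot q\le1$, and Lemma \ref{harnack} below yields $\rho\lesssim(1+t)^{d/s}$.
\end{rem}

\subsection{Global regularity and the Euler-alignment system}
The second result restores inertia. Fix an integer $k>d/2+3$ for the rest of the paper.

\begin{theo}\label{main2}
Let $U$ and $\rho_0$ be as in Theorem \ref{main1}, let $(\bar\rho,\bar u)$ be the solution of \eqref{limit}, and let $V_0>0$. Take $T=\infty$ in the repulsive case and any $T<\infty$ otherwise. There is $\e_0>0$ such that for all $\e\in(0,\e_0]$ and all smooth $u_0$ with
\[
\int\rho_0u_0\dd x=0,\qquad \|u_0\|_{H^{k+2}}\le V_0\,\e^{-1/2},
\]
system \eqref{macro} has a unique smooth solution $(\rho,u)$ on $[0,T)$ with positive density and data $(\rho_0,u_0)$. As $\e\to0$,
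\[
\sup_{t<T}\|\rho-\bar\rho\|_{H^k}+\int_0^T\|u-\bar u\|_{W^{1,\infty}}\dd t\to0 .
\]
In the repulsive case $(\rho,u)\to(1,0)$ exponentially in every $C^m(\T^d)$ as $t\to\infty$.
\end{theo}

\begin{rem}\rm
The pair $(\rho/\e,u)$ solves the Euler-alignment system with all coefficients equal to one. Thus, in the repulsive case, any smooth data $(M\rho_0,u_0)$ with $\rho_0>0$ generate a global solution for large $M$. The ratio $\max\rho_0/\min\rho_0$ is arbitrary, and the solution does not stay near its initial profile.
\end{rem}

\subsection{Mean-field limit from micro- to macroscopic CS model}
Let $\mu^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$, and let $\rho^N_t$ be its $x$-marginal.

\begin{theo}\label{main3}
Let $\sigma<2$ and $0<\e\le1$. Let $(\rho,u)$ be the solution from Theorem \ref{main1}, and let $T$ be as in Theorem \ref{main2}. Suppose that the $x_i(0)$ are independent with law $\rho_0$, and that $\sum_iv_i(0)=0$ and $\frac1N\sum_i|v_i(0)|^2\le V_0^2$. Then \eqref{micro} almost surely has a global solution without collisions, and
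\[
\mathbb E\left[\sup_{t<T}\|\rho^N_t-\rho_t\|_{H^{-2d}}^2+\int_0^T\!\!\int|v-u(t,x)|^2\dd\mu^N_t\dd t\right]\le C\Big(\e+N^{-\frac{2-\sigma}{d}}\Big),
\]
with $C$ independent of $N$ and $\e$.
\end{theo}

No relation between $\e$ and $N$ is required. The limit is monokinetic although the data need not be, and in the repulsive case the estimate is uniform in time.

\begin{rem}[Scope]\rm
We do not settle large-data regularity of \eqref{macro} at a fixed mass. The threshold $\e_0$ depends on the data, and vacuum is excluded. For $U=0$ the limit \eqref{limit} is stationary, so the substance of our results lies in the presence of forces.
\end{rem}

We now compare with earlier work. For $d=1$, global regularity for non-vacuum data was proved in \cite{DKRT,ST}. {\sc Kiselev and Tan} \cite{KT} extended it to Newtonian forces, and theirs is the closest precedent of Theorem \ref{main1}. For $d\ge2$, global smooth solutions are known for unidirectional flows \cite{LS,TX}, for nearly aligned flocks without forces \cite{Sh}, and near constant states \cite{DMPW}. With pressure they are known near constant states \cite{CTT,CJ}. Weak solutions in higher dimensions were constructed in \cite{CFP} for sufficiently nonlinear velocity couplings.

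Alignment models without inertia, with regular weights, were studied by {\sc Fetecau, Sun and Tan} \cite{FST}. For regular weights, {\sc Carrillo and Choi} \cite{CC} combined the mean-field and small inertia limits on the lifespan of a classical solution. The strategy of perturbing a globally regular limit system follows {\sc Danchin and Mucha} \cite{DM}. The inertialess limit of the compressible Navier-Stokes equations near a constant state is treated in \cite{Da}. Theorem \ref{main3} uses the modulated energy method of {\sc Serfaty} \cite{Se}, together with an estimate for the singular alignment force, Proposition \ref{consist}.

Section \ref{sec:prelim} collects facts about $L_\rho$ and two energy estimates. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec:reg}, \ref{sec:euler} and \ref{sec:mf}. The appendix contains the proof of Proposition \ref{consist}.

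\subsection*{Notation}
We write $\|\cdot\|_r$ for the norm of $H^r(\T^d)$, $\|\cdot\|_\infty$ for the supremum norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. For $p\in\{2,\infty\}$ we set $B^r_p=B^r_{p,p}$, so that $B_2^r=H^r$. All powers of $\Lambda$ annihilate constants. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$, $s$, $U$, the indices of the norms and the quantities named in the statement at hand. A prime on a function of space means evaluation at $y$ instead of $x$. We put $\kappa=0$ if $U_1=0$ and $\kappa=1$ otherwise, and $\delta=\frac14\min\{s,1\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Paraproducts and commutators}
Let $\Delta_j$ and $S_j$ be the Littlewood-Paley operators, and let $fh=T_fh+T_hf+\mathcal R(f,h)$ be Bony's decomposition. We use the following standard facts \cite{BCD,Me,Li}.
\begin{enumerate}[label=(P\arabic*)]
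\item $\|T_fh\|_{B_p^r}\lesssim\|f\|_\infty\|h\|_{B^r_p}$. The product $\|f\|_{B^a_\infty}\|h\|_{B^r_p}$ controls the $B_p^{r+a}$ norm of $\mathcal R(f,h)$ if $r+a>0$, and that of $T_hf$ if $r<0$.
\item $\|[\varphi(2^{-j}D),f]h\|_{L^p}\lesssim2^{-j}\|\nabla f\|_\infty\|h\|_{L^p}$ for $\varphi\in C_c^\infty$.
\item On Sobolev spaces $[\Lambda^a,T_f]$ has order $a-1$ and $T_f-T_f^*$ has order $-1$, with norms $\lesssim\|f\|_{W^{1,\infty}}$. Hence $|\langle\Lambda^a\dv T_uh,\Lambda^ah\rangle|\lesssim\|u\|_{W^{1,\infty}}\|h\|_a^2$. The commutator of a smooth function with $\Lambda^a$ or $\nabla\Lambda^{a-1}$ has order $a-1$.
\item $\|[\Lambda^r,f]h\|_0\lesssim\|\nabla f\|_\infty\|\Lambda^{r-1}h\|_0+\|\Lambda^rf\|_0\|h\|_\infty$ for $r>1$.
\end{enumerate}

\subsection{The alignment operator}
For a probability measure $\rho$, define the enstrophy
\[
D_\rho[u]=\frac12\iint_{x\ne y}\psi(x-y)|u-u'|^2\dd\rho\dd\rho'.
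\]
Since $\psi$ is bounded below by a positive constant,
\begin{equation}\label{poincare}
\int|u|^2\dd\rho\lesssim D_\rho[u]+\Big|\int u\dd\rho\Big|^2 .
\end{equation}
If $\rho$ is smooth and positive, then $D_\rho[u]=-\langle\rho u,L_\rho u\rangle\approx\|\Lambda^{s/2}u\|_0^2$.

As $U$ is even, $\int\rho\nabla U*\rho=0$. The Lax-Milgram lemma therefore gives a unique $u=u[\rho]\in H^{s/2}$ with $L_\rho u=\nabla U*\rho$ and $\int\rho u=0$, and it depends smoothly on $\rho$. Iterating the identity $\Lambda^s(\rho u)=u\Lambda^s\rho-\nabla U*\rho$ shows the same in every $H^r$. The divergence of this identity reads
\begin{equation}\label{static}
-\Lambda^s\dv(\rho u)+\dv(ug)=\Delta U*\rho,\qquad g:=\Lambda^s\rho .
\end{equation}
For solutions of \eqref{limit} this is $\partial_tg+\dv(ug)=\Delta U*\rho$. Since $g=q\rho$, it proves \eqref{qeq}.

\begin{lem}\label{para}
Let $\rho>0$ and $u$ be smooth, $r\ge1$ and $p\in\{2,\infty\}$. With constants depending on bounds for $\rho$, $1/\rho$ and $|\Lambda^s\rho|$,
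\begin{align}
\|L_\rho u+\Lambda^sT_\rho u\|_{B_p^{r-s}}&\lesssim\|u\|_{B_p^{r-\delta}}+\|\nabla u\|_\infty\|\rho\|_{B_p^{r-1}},\label{para1}\\
\|u\|_{B^r_p}&\lesssim\|L_\rho u\|_{B_p^{r-s}}+\|\nabla u\|_\infty\|\rho\|_{B_p^{r-1}}+\|u\|_0.\label{para2}
\end{align}
\end{lem}

\begin{proof}
The assumptions bound $\rho$ in $B^s_\infty\subset C^\delta$. Bony's decomposition gives
\[
-L_\rho u-\Lambda^sT_\rho u=[\Lambda^s,T_u]\rho+\Lambda^s\mathcal R(\rho,u)-T_gu-\mathcal R(g,u).
\]
By (P1), the last three terms are bounded in $B_p^{r-\delta}\subset B_p^{r-s}$ by $C\|u\|_{B_p^{r-\delta}}$. The first is $\sum_j[\Lambda^s,S_{j-1}u]\Delta_j\rho$. Its $j$th summand has spectrum in an annulus of size $2^j$ and, by (P2), $L^p$ norm $\lesssim2^{j(s-1)}\|\nabla u\|_\infty\|\Delta_j\rho\|_{L^p}$. This proves \eqref{para1}.

For $|i-j|\le4$ we have $|S_{i-1}\rho(y)-\rho(x)|\lesssim2^{-j\delta}(1+2^j|x-y|)^\delta$. Integrating against the kernel of $\Delta_j$, we get
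\[
\|\Delta_jT_\rho u-\rho\Delta_ju\|_{L^p}\lesssim2^{-j\delta}\sum_{|i-j|\le4}\|\Delta_iu\|_{L^p}.
\]
Since $\rho\gtrsim1$, it follows that $\|u\|_{B^r_p}\lesssim\|\Lambda^sT_\rho u\|_{B_p^{r-s}}+\|u\|_{B_p^{r-\delta}}$. We insert \eqref{para1} and absorb $\|u\|_{B_p^{r-\delta}}\le\eta\|u\|_{B^r_p}+C_\eta\|u\|_0$.
\end{proof}

\subsection{Two energy estimates}
In this subsection $0\le\e\le1$, and $(\rho,u)$ is a smooth solution of \eqref{macro} on $[0,T_0]$ with
\begin{equation}\label{B}
\rho\ge1/B,\qquad\|\rho\|_k\le B .
\end{equation}
Constants may depend on $B$ but not on $\e$.

\begin{lem}[Stability]\label{stab}
Let $(\bar\rho,\bar u)$ be a smooth solution of \eqref{macro} with parameter $\bar\e\in\{0,\e\}$. Put $\varrho=\rho-\bar\rho$, $w=u-\bar u$ and
\[
H=\frac\e2\int\rho|w|^2\dd x+\frac12\|\Lambda^{\sigma/2-1}\varrho\|_0^2 .
\]
Then $\dot H+c\|w\|_0^2\le C\big(H+(\e-\bar\e)^2\big)$, where $C$ depends also on the norms of $\bar u$.
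\end{lem}

\begin{proof}
We have $\partial_t\varrho+\dv(\rho w+\varrho\bar u)=0$ and
\[
\e(\partial_tw+u\cdot\nabla w)=L_\rho w-\nabla U*\varrho-[\Lambda^s,\bar u]\varrho-\e w\cdot\nabla\bar u-(\e-\bar\e)(\partial_t\bar u+\bar u\cdot\nabla\bar u).
\]
Test the first equation with $G_\sigma*\varrho$ and the second with $\rho w$. The terms $\langle\rho w,\nabla G_\sigma*\varrho\rangle$ cancel. By (P3),
\[
\langle\varrho\bar u,\nabla G_\sigma*\varrho\rangle=\tfrac12\langle\varrho,[\bar u\,\cdot\,,\nabla\Lambda^{\sigma-2}]\varrho\rangle\lesssim H
\]
and
\[
\|[\Lambda^s,\bar u]\varrho+\nabla U_1*\varrho\|_{-s/2}\lesssim\|\varrho\|_{s/2-1}\lesssim H^{1/2}.
\]
Hence $\dot H+D_\rho[w]\lesssim H+(H^{1/2}+|\e-\bar\e|)\|w\|_{s/2}$. Finally $\int\rho w=-\int\varrho\bar u$, so \eqref{poincare} gives $\|w\|_{s/2}^2\lesssim D_\rho[w]+H$. Young's inequality completes the proof.
\end{proof}

\begin{lem}[Decay]\label{decay}
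Assume $U_1=0$ and $\e\|u\|_k\le1$. Let $P=\|\Lambda^{\sigma/2-1}\rho\|_0^2$ and $E=\frac\e2\int\rho|u|^2+\frac12P$. Then, with constants independent of $T_0$,
\[
E(t)+\int_t^{T_0}\|u\|_0^2\lesssim e^{-ct}E(0).
\]
\end{lem}

\begin{proof}
We have $\dot E=-D_\rho[u]$ and $D_\rho[u]\approx\|u\|^2_{s/2}$. The quantity $X=\e\langle u,\nabla\Lambda^{-2}\rho\rangle$ satisfies $|X|\lesssim E$ and
\[
\dot X=-P+\langle L_\rho u-\e u\cdot\nabla u,\nabla\Lambda^{-2}\rho\rangle-\e\langle u,\nabla\Lambda^{-2}\dv(\rho u)\rangle .
\]
Here $\|L_\rho u-\e u\cdot\nabla u\|_{-s/2}\lesssim\|u\|_{s/2}$ and $\|\nabla\Lambda^{-2}\rho\|_{s/2}\lesssim P^{1/2}$. Thus $\dot X\le-P/2+CD_\rho[u]$. For small $\eta>0$ we obtain $E+\eta X\approx E$ and $\frac{\dd}{\dd t}(E+\eta X)\le-cE$. The integral is bounded using $\dot E=-D_\rho[u]$.
\end{proof}

\section{Proof of global regularity}\label{sec:reg}

In the next three lemmas $\rho$ is an arbitrary smooth positive probability density, and
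\[
q=\frac{\Lambda^s\rho}{\rho},\qquad Q=\max q,\qquad Q_-=-\min q,\qquad A=1+\|q\|_\infty .
\]
Both $Q$ and $Q_-$ are nonnegative because $\int q\rho=0$.

\begin{lem}\label{harnack}
We have $A^{-1}\lesssim\rho\lesssim(1+Q)^{d/s}$ and $|\Delta U_1*\rho|\lesssim A\rho$.
\end{lem}

\begin{proof}
Let $P_t=e^{-t\Lambda^s}$. Its kernel on $\R^d$ satisfies $p_t(x)\approx\min\{t^{-d/s},t|x|^{-d-s}\}$, see \cite{BG}. Consequently $P_t\rho\lesssim t^{-d/s}$ for $t\le1$, $P_t\rho\approx1$ for $t\ge1$, and $p_t\lesssim(t/t_0)p_{t_0}$ for $t\ge t_0$. From $\partial_tP_t\rho=-P_t(q\rho)$ we get
\[
e^{-Qt}\rho\le P_t\rho\le e^{Q_-t}\rho .
\]
The choice $t=1/(1+Q)$ gives the upper bound for $\rho$.

For $t\ge1/A$ we have $P_t\rho\lesssim AtP_{1/A}\rho\lesssim At\rho$. Taking $t=1$ gives $1\lesssim A\rho$. Together these bounds yield
\[
|\rho-P_t\rho|\lesssim A\min\{t,1\}\,\rho\qquad\text{for all }t>0 .
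\]
For $0<\tau<s$, the formula $\Lambda^\tau\rho=c\int_0^\infty(\rho-P_t\rho)t^{-1-\tau/s}\dd t$ now gives $|\Lambda^\tau\rho|\lesssim A\rho$. The same holds for $\tau=s$ by definition. It holds for $\Lambda^0\rho=\rho-1$ and for $\Delta U_{\rm sm}*\rho$ because $1\lesssim A\rho$. Since $\Delta G_\tau*\rho=-\Lambda^\tau\rho$, we are done.
\end{proof}

The following lemma is the core of the argument.

\begin{lem}[Maximum principle]\label{touch}
Let $s\le\sigma\le2$. At any maximum point of $q$ we have $\Lambda^\sigma\rho\ge Q^{\sigma/s}\rho$. At any minimum point of $q$ we have $\Lambda^\sigma\rho\le0$.
\end{lem}

\begin{proof}
We may assume that $\beta=s/\sigma<1$ and that $\rho$ is not constant, so that $Q,Q_->0$. Recall that a Stieltjes function and a complete Bernstein function are, respectively, functions of $z>0$ of the form
\[
\frac{c_1}z+c_2+\int_{(0,\infty)}\frac{\dd\nu(t)}{z+t},\qquad c_1+c_2z+\int_{(0,\infty)}\frac{z}{z+t}\dd\nu(t),
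\]
with $c_1,c_2\ge0$, $\nu\ge0$ and $\int(1+t)^{-1}\dd\nu<\infty$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function \cite[Theorems 6.2 and 7.3]{SSV}.

If $\varphi$ is a complete Bernstein function and $f\ge0$ is smooth with $f(x_0)=0$, then
\begin{equation}\label{pmp}
\varphi(\Lambda^\sigma)f(x_0)\le0 .
\end{equation}
Indeed, for $\sigma\le2$ we have $\Lambda^\sigma f(x_0)\le0$, and the resolvent of $\Lambda^\sigma$ preserves positivity. Hence $\Lambda^\sigma(\Lambda^\sigma+t)^{-1}f=f-t(\Lambda^\sigma+t)^{-1}f$ is also nonpositive at $x_0$.

Let $a=Q^{1/\beta}$. The formula $z^{\beta-1}=c_\beta\int_0^\infty t^{\beta-1}(z+t)^{-1}\dd t$ shows that
\[
\frac{z^\beta-Q}{z-a}=c_\beta\int_0^\infty\frac{t^\beta\dd t}{(z+t)(a+t)}\qquad\text{and}\qquad\frac{Q_-+z^\beta}{z}
\]
are Stieltjes functions. Let $\varphi_+$ and $\varphi_-$ be their reciprocals.

The function $f=Q\rho-\Lambda^s\rho$ is nonnegative, vanishes at the maximum points of $q$, and satisfies $\varphi_+(\Lambda^\sigma)f=a\rho-\Lambda^\sigma\rho$. The function $f=Q_-\rho+\Lambda^s\rho$ is nonnegative, vanishes at the minimum points of $q$, and satisfies $\varphi_-(\Lambda^\sigma)f=\Lambda^\sigma\rho$. Both claims follow from \eqref{pmp}.
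\end{proof}

\begin{lem}\label{high}
Let $\omega=\sigma-s$, let $n$ be a sufficiently large integer, and put $m=n-\omega/2$. For $u=u[\rho]$, and with $C$ depending on a bound for $A$,
\[
I:=-\langle\Lambda^m\rho,\Lambda^m\dv(\rho u)\rangle\le
\begin{cases}
C(1+\|\Lambda^m\rho\|_0^2)&\text{if }\omega=0,\\
C-\frac12\|\Lambda^m\rho\|_0^2&\text{if }\omega>0.
\end{cases}
\]
\end{lem}

\begin{proof}
By Lemma \ref{harnack}, $\rho$, $1/\rho$ and $g$ are bounded, so Lemma \ref{para} applies. Put $V=\|\rho\|_{B_\infty^{\omega+\delta}}\gtrsim1$ and $Y=\|\rho\|_n\ge1$.

\step{1}{Bounds for the velocity.}
Since $1+\delta-s>-s/2$,
\[
\|\nabla U*\rho\|_{-s/2}\lesssim\|\nabla U*\rho\|_{B_\infty^{1+\delta-s}}\lesssim V .
\]
Multiplication by $\rho\in B^s_\infty$ is bounded on $H^{s/2}$. Hence $D_\rho[u]=-\langle\rho u,\nabla U*\rho\rangle$ and \eqref{poincare} give $\|u\|_{s/2}\lesssim V$. Apply \eqref{para2} with $p=\infty$ and $r=1+\delta$, and absorb $\|\nabla u\|_\infty$ by interpolation. Then apply it with $p=2$. This gives
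\begin{equation}\label{ubound}
\|u\|_{W^{1,\infty}}\lesssim V,\qquad\|u\|_r\lesssim\|\rho\|_{r-1+\omega}+V\|\rho\|_{r-1}\quad(r\ge1).
\end{equation}

\step{2}{The energy estimate.}
By \eqref{static},
\[
I=\langle\Lambda^{2m-s}\rho,\Delta U*\rho\rangle-\langle\Lambda^{m-s}g,\Lambda^{m-s}\dv T_ug\rangle+\langle\nabla\Lambda^{2m-s}\rho,T_gu+\mathcal R(g,u)\rangle .
\]
The first term is at most $-\|\Lambda^n\rho\|_0^2+C\|\rho\|_m^2$. The second is $\lesssim V\|\rho\|_m^2$ by (P3). By (P1) and \eqref{ubound}, the third is
\[
\lesssim Y\|u\|_{n-\omega-s+1}\lesssim Y\big(\|\rho\|_{n-s}+V\|\rho\|_{n-\omega}\big).
\]
Using $\|\rho\|_{n-a}\lesssim Y^{1-a/n}$, we arrive at
\begin{equation}\label{Ibound}
I\le-\|\Lambda^n\rho\|_0^2+C\big(VY^{2-\omega/n}+Y^{2-s/n}\big).
\end{equation}
If $\omega=0$, then $V\lesssim1$ and the claim follows.

If $\omega>0$, we interpolate between $B^s_\infty$ and $B_\infty^{n-d/2}\supset H^n$ to get
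\[
V\lesssim Y^\vartheta,\qquad\vartheta=\frac{(\omega+\delta-s)_+}{n-d/2-s}.
\]
Since $\delta<s$, we have $\vartheta<\omega/n$ for large $n$. Both error terms in \eqref{Ibound} are then of degree less than two in $Y$, and Young's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Uniqueness is Lemma \ref{stab} with $\e=0$.

\step{1}{Local existence.}
Let $\Pi_\lambda$ be the projection onto frequencies at most $\lambda$. For large $\lambda$ we solve
\[
\partial_t\rho=-\Pi_\lambda\dv(\rho\,u[\rho]),\qquad\rho(0)=\Pi_\lambda\rho_0,
\]
which is an ODE on the set of positive trigonometric polynomials of degree at most $\lambda$ with mean one. Let $A_0$ be the value of $A$ for $\rho_0$. As long as $t\le1$ and $A\le2A_0$, Lemmas \ref{harnack} and \ref{high} and \eqref{ubound} bound $1/\rho$ and all Sobolev norms of $\rho$ and $\partial_t\rho$, uniformly in $\lambda$. They therefore bound $\partial_tq$, so $A\le2A_0$ persists on a time interval independent of $\lambda$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a smooth solution of \eqref{limit}.

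\step{2}{Continuation.}
For a smooth solution, $Q$ and $Q_-$ are locally Lipschitz in time. Evaluate \eqref{qeq} at the extrema of $q$, where $\nabla q=0$. Lemmas \ref{harnack} and \ref{touch} give, for a.e. $t$,
\begin{equation}\label{Qode}
\dot Q\le-Q^{\sigma/s}+C\kappa A,\qquad\dot Q_-\le C\kappa A .
\end{equation}
Thus $A(t)\le A_0e^{C\kappa t}$. Lemma \ref{harnack} gives the stated bounds on $\rho$, and Lemma \ref{high} bounds all Sobolev norms on finite time intervals. By Step 1 the solution is global.

\step{3}{The repulsive case.}
Now $A\le A_0$ and $\omega>0$. By Lemma \ref{high} and \eqref{ubound}, all Sobolev norms of $\rho$ and $u$ are bounded uniformly in time. Lemma \ref{decay} and interpolation give exponential decay of $\rho-1$ in every $H^r$. The same follows for $u$, because $\|u\|_{s/2}\lesssim\|\nabla U*\rho\|_0$. The field $\partial_tu$ solves
\[
L_\rho\partial_tu=\nabla U*\partial_t\rho-L_{\partial_t\rho}u,\qquad\int\rho\,\partial_tu=-\int u\,\partial_t\rho,
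\]
so it decays by \eqref{poincare} and \eqref{para2}. Finally, \eqref{Qode} gives $Q\le(\omega t/s)^{-s/\omega}$, and Lemma \ref{harnack} yields the universal bound on $\rho$.
\end{proof}

\section{The Euler-alignment system with large mass}\label{sec:euler}

We need a high-order estimate that is uniform in $\e$. For an integer $m\ge k$ put
\[
m_*=m-1+\frac\sigma2,\qquad E_m=\frac\e2\int\rho|\Lambda^mu|^2\dd x+\frac12\|\Lambda^{m_*}\rho\|_0^2 .
\]

\begin{lem}\label{Em}
Let $0<\e\le1$, and let $(\rho,u)$ be a smooth solution of \eqref{macro} satisfying \eqref{B}. With constants depending on $B$ and $m$,
\begin{equation}\label{Emineq}
\dot E_m+c\|u\|^2_{m+s/2}\lesssim\big(\|\nabla u\|_\infty+\|\rho-1\|_{k-1}^2+\kappa\big)E_m+\|\nabla u\|_\infty^2\|\rho\|_{m_*}^2+\|u\|_0^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $w=\Lambda^mu$, $z=\Lambda^{m_*}\rho$ and $\mathcal A=\Lambda^{\sigma/2-1}\dv$. Then
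\begin{align*}
\partial_tz+u\cdot\nabla z+\rho\mathcal Aw&=-[\Lambda^{m_*},u]\cdot\nabla\rho-[\Lambda^{m_*},\rho]\dv u,\\
\e(\partial_tw+u\cdot\nabla w)-\mathcal A^*z&=\Lambda^mL_\rho u-\Lambda^m\nabla U_1*\rho-\e[\Lambda^m,u]\cdot\nabla u .
\end{align*}
We test with $z$ and $\rho w$. By (P4), the transport terms and the three commutators contribute at most
\[
C\|\nabla u\|_\infty E_m+C\|\rho-1\|_{k-1}\|u\|_m\|z\|_0 .
\]
The two coupling terms add up to $\langle z,[\mathcal A,\rho]w\rangle$. The symbol of $\mathcal A$ is Lipschitz on $\Z^d$, so the $L^2$ operator norm of $[\mathcal A,\rho]$ is $\lesssim\sum_\xi|\xi||\hat\rho(\xi)|\lesssim\|\rho-1\|_{k-1}$. This term therefore obeys the same bound. Since $\tau_j\le s\le\sigma$, the term with $U_1$ is $\lesssim\kappa\|u\|_{m+s/2}\|z\|_0$.

It remains to treat the alignment. As $\rho$ is bounded in $C^3$, (P1) and (P3) give
\[
\|\Lambda^{m+s}T_\rho u-\rho\Lambda^sw\|_{-s/2}\lesssim\|u\|_{m+s/2-1}.
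\]
Together with \eqref{para1} for $r=m+s/2$, this yields
\[
\|\Lambda^mL_\rho u+\rho\Lambda^sw\|_{-s/2}\lesssim\|u\|_{m+s/2-\delta}+\|\nabla u\|_\infty\|\rho\|_{m_*}.
\]
The pointwise identity $2w\cdot\Lambda^sw=\Lambda^s|w|^2+\int\psi(x-y)|w-w'|^2\dd y$ shows that
\[
\langle\rho^2w,\Lambda^sw\rangle\ge B^{-2}\|\Lambda^{s/2}w\|_0^2-C\|w\|_0^2 .
\]
Interpolation and Young's inequality give \eqref{Emineq}.
\end{proof}

For fixed $\e>0$, local existence of smooth solutions follows by the usual parabolic regularisation. Replacing $\partial_t$ by $\partial_t-\nu\Delta$ makes \eqref{macro} semilinear parabolic. It adds only $C\nu E_m$ to the right-hand side of \eqref{Emineq}, whose proof did not use the vanishing of the momentum. The case $m=k+1$ then gives a lifespan independent of $\nu$, and the inequality for larger $m$ is linear in $E_m$. Uniqueness is Lemma \ref{stab} with $\bar\e=\e$.

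\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, on $[0,T)$ the density $\bar\rho$ is bounded below and bounded in every $H^r$, and $\|\bar u\|_k\in L^1\cap L^\infty(0,T)$. Let $T_\e\le T$ be the maximal time up to which the smooth solution exists and
\begin{equation}\label{boot}
\|\rho-\bar\rho\|_k\le\eta,\qquad\e\|u\|_k\le1,\qquad\int_0^t\|u-\bar u\|_{W^{1,\infty}}\le1 .
\end{equation}
Here $\eta$ is so small that \eqref{B} holds with $B$ independent of $\e$. For small $\e$ we have $T_\e>0$. All estimates below are on $[0,T_\e)$ and are uniform in $\e$ and $u_0$.

\step{1}{Uniform bounds.}
The energy identity
\[
\frac{\dd}{\dd t}\Big(\frac\e2\int\rho|u|^2+\frac12\int\rho\,U*\rho\Big)=-D_\rho[u]
\]
gives $\int\|u\|_0^2\dd t\lesssim1$. The coefficient of $E_m$ in \eqref{Emineq} has a bounded time integral. For $T<\infty$ this follows from \eqref{boot}. For $T=\infty$ we also use $\kappa=0$ and Lemma \ref{decay}, interpolated with $\|\rho\|_k\le B$.

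Take $m=k$. Then $\|\rho\|_{m_*}\le B$, and we absorb $\|\nabla u\|_\infty^2$ by interpolating between $\|u\|_0^2$ and $\|u\|_k^2$. Gronwall's lemma gives $\sup E_k+\int\|u\|_k^2\dd t\lesssim1$. For $m>k$ we use $\|\rho\|_{m_*}^2\lesssim1+E_m$ and obtain
\begin{equation}\label{Emsup}
\sup_{t<T_\e}E_m(t)\le C_m(1+E_m(0)).
\end{equation}
With $m=k+2$ this shows that $\|\rho\|_{k+1}+\e^{1/2}\|u\|_k\lesssim1$.

\step{2}{Convergence in weak norms.}
Let $\varrho$, $w$ and $H$ be as in Lemma \ref{stab}, with $\bar\e=0$. For $t\le\e^{1/2}$, Step 1 and the continuity equations give
\[
\|\varrho(t)\|_{-1}+\int_0^t\|w\|_0\lesssim\e^{1/4}.
\]
If $T_\e>\e^{1/2}$, choose $t_\e\le\e^{1/2}$ with $\|u(t_\e)\|_0^2\lesssim\e^{-1/2}$. Then
\[
H(t_\e)\lesssim\e^{1/2}+\|\varrho\|_{-1}\|\varrho\|_1\lesssim\e^{1/4}.
\]
Lemma \ref{stab} now shows that, for each fixed $j\ge0$,
\[
a_j(\e):=\sup_{I_j}\|\varrho\|_{-1}+\int_{I_j}\|w\|_0\dd t\to0,\qquad I_j=[j,j+1]\cap[0,T_\e).
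\]
If $T=\infty$, Lemma \ref{decay} applied to both solutions also gives $a_j(\e)\lesssim e^{-cj}$.

\step{3}{Conclusion.}
Interpolating with the bounds of Step 1, we find $\vartheta>0$ such that
\[
\sup_{t<T_\e}\|\varrho\|_k+\int_0^{T_\e}\|w\|_{W^{1,\infty}}\dd t\lesssim\sum_ja_j(\e)^\vartheta\to0 .
\]
So for small $\e$ the inequalities \eqref{boot} hold with their right-hand sides halved. If $T_\e<T$, then by \eqref{Emsup} the solution extends beyond $T_\e$ and still satisfies \eqref{boot}, which is a contradiction. Hence $T_\e=T$, and the convergence is proved as well. In the repulsive case, exponential decay follows by interpolating Lemma \ref{decay} with \eqref{Emsup}.
\end{proof}

\section{Micro- to macroscopic mean-field limit}\label{sec:mf}

From now on $\sigma<2$, and double integrals exclude the diagonal. The first lemma adapts an argument of \cite{CCMP} to attractive forces.

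\begin{lem}\label{coll}
If the initial positions are distinct, then \eqref{micro} has a global solution without collisions.
\end{lem}

\begin{proof}
Choose $C_0$ such that $\Phi=G_s+C_0\approx|x|^{2-\alpha}$ on $\T^d$. Then $|\nabla\Phi|^2\lesssim\psi\Phi$ and $U\ge-C\Phi$. Let $Z=\iint\Phi(x-y)\dd\rho^N\dd{\rho^N}'$ and $D=D_{\rho^N}[v]$. The Cauchy-Schwarz inequality and the energy identity give
\[
\dot Z\le\eta D+C_\eta Z,\qquad\frac\e{2N}\sum_i|v_i(t)|^2+\int_0^tD\le C+CZ(t).
\]
For small $\eta$, Gronwall's lemma bounds $Z$ and the velocities on finite time intervals. Since $\alpha>2$, the particles stay apart.
\end{proof}

\subsection{The modulated energy}
Let $\rho$ be a smooth positive probability density, let $\rho^N$ be the empirical measure of $N$ distinct points, and put $\varrho=\rho^N-\rho$. Constants may depend on $\min\rho$ and $\|\rho\|_{C^{2d+1}}$. Sums over $r$ run over powers of two, and $r_0\le1$ is a power of two with $r_0\approx N^{-1/d}$. Define
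\[
\varrho_r=(1-r^2\Delta)^{-d}\varrho,\qquad F=\iint G_\sigma(x-y)\dd\varrho\dd\varrho'+C_1r_0^{2-\sigma}.
\]
On $\R^d$, the kernel of $(1-\Delta)^{-d}$ is positive, continuous and exponentially decaying.

The next lemma and estimate \eqref{comm} below are versions of known results \cite{Se}. The truncation by Bessel kernels is in the spirit of \cite{HRS}.

\begin{lem}\label{coerc}
If $C_1$ is large enough, then
\begin{equation}\label{coercineq}
r_0^{2-\sigma}+\sum_{r\ge r_0}r^{2-\sigma}\|\varrho_r\|_0^2+\iint_{|x-y|\le r_0}|x-y|^{2-d-\sigma}\dd\rho^N\dd{\rho^N}'\lesssim F .
\end{equation}
In particular $\|\varrho\|_{-2d}^2\lesssim F$.
\end{lem}

\begin{proof}
Let $\Gamma_r>0$ be the periodic kernel of $(1-r^2\Delta)^{-2d}$. Comparing Fourier coefficients gives $G_\sigma=c\int_0^\infty r^{1-\sigma}(\Gamma_r-1)\dd r$. We split the integral at $r_0/2$.

The part $r>r_0/2$ is a continuous kernel bounded by $Cr_0^{2-d-\sigma}$. Its contribution to $F$ is at least
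\[
c\int_{r_0/2}^\infty r^{1-\sigma}\|\varrho_r\|_0^2\dd r-\frac CNr_0^{2-d-\sigma},
\]
where the last term accounts for the diagonal. As $\|\varrho_r\|_0$ is nonincreasing in $r$, the integral controls the sum in \eqref{coercineq}.

The part $r<r_0/2$ is a nonnegative kernel minus its mean. That kernel has $L^1$ norm $\lesssim r_0^{2-\sigma}$ and is $\gtrsim|x|^{2-d-\sigma}$ for $|x|\le r_0$. Since $\rho$ is bounded, this part controls the double integral in \eqref{coercineq} up to an error $Cr_0^{2-\sigma}$. A large $C_1$ absorbs both errors.
\end{proof}

We shall decompose periodic kernels $K(x,y)$ as follows. Fix an even $\Theta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. Fix a radial $\theta\in C_c^\infty(B(0,1))$ with $0\le\theta\le1$ and $\theta=1$ on $B(0,1/2)$, and let $\theta_r=\theta(\cdot/r)$. Put
\[
K_r(x,y)=K(x,y)\,\Theta(x-y)\,(\theta_r-\theta_{r/2})(x-y).
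\]
This kernel is supported in $r/4\le|x-y|\le r$ and vanishes unless $r\lesssim1$. We extend measures periodically, and in integrals of $K_r$ one variable ranges over a unit cell and the other over $\R^d$. Then $\iint K=\sum_r\iint K_r$. We also use the identity
\begin{equation}\label{ibp}
\int\varphi\dd\varrho=\int\varrho_r\,(1-r^2\Delta)^d\varphi\dd y .
\end{equation}

As a first application, take $K=(u-u')\cdot\nabla G_\sigma(x-y)$. For $r\ge r_0$, using \eqref{ibp} in both variables gives $|\iint K_r\dd\varrho\dd\varrho'|\lesssim\|u\|_{C^{4d+1}}r^{2-\sigma}\|\varrho_r\|_0^2$. For $r<r_0$ we use $|K|\lesssim\|\nabla u\|_\infty|x-y|^{2-d-\sigma}$. By Lemma \ref{coerc},
\begin{equation}\label{comm}
\Big|\iint(u-u')\cdot\nabla G_\sigma(x-y)\dd\varrho\dd\varrho'\Big|\lesssim\|u\|_{C^{4d+1}}F .
\end{equation}

The alignment force requires more. It is tested against the particle velocities, whose only regularity comes from the discrete enstrophy.

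\begin{prop}\label{consist}
Let $K(x,y)=-K(y,x)$ be an $\R^d$-valued periodic kernel with
\[
|\partial_h^a\partial_y^b[K(y+h,y)]|\le|h|^{1-\alpha-|a|}\qquad\text{for }h\in\T^d\setminus\{0\},\ |a|+|b|\le2d+1 .
\]
Then for every vector field $w$ on the support of $\rho^N$,
\[
\Big|\iint w(x)\cdot K(x,y)\dd\rho^N(x)\dd\varrho(y)\Big|\lesssim\Big(D_{\rho^N}[w]+\|w\|^2_{L^2(\rho^N)}\Big)^{1/2}F^{1/2},
\]
where the integral against $\rho(y)\dd y$ is a principal value.
\end{prop}

The proof is given in the appendix.

\subsection{Convergence of the particle system}

\begin{proof}[Proof of Theorem \ref{main3}]
The initial positions are almost surely distinct, so Lemma \ref{coll} applies. Put $w(x_i)=w_i=v_i-u(t,x_i)$, $\|w\|=\|w\|_{L^2(\rho^N)}$, $D=D_{\rho^N}[w]$ and
\[
K(x,y)=\psi(x-y)(u'-u)-\nabla U_1(x-y),\qquad a(t)=\kappa+\|u\|_{C^{4d+1}}+\|\partial_tu+u\cdot\nabla u\|_\infty .
\]
By Theorem \ref{main1}, $a\in L^1\cap L^\infty(0,T)$, and the constants of the previous subsection are uniform on $[0,T)$. The kernel $K$ satisfies the assumptions of Proposition \ref{consist} up to a factor $Ca(t)$.

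Subtracting the second equation of \eqref{limit} from \eqref{micro}, we get
\begin{align*}
\e\dot w_i={}&\frac1N\sum_{j\ne i}\psi(x_i-x_j)(w_j-w_i)+\int_{y\ne x_i}\big(K(x_i,y)-\nabla G_\sigma(x_i-y)\big)\dd\varrho(y)\\
&-\e(\partial_tu+u\cdot\nabla u+w_i\cdot\nabla u)(x_i).
\end{align*}
Differentiating $F$ and writing $v_i=w_i+u(x_i)$, we get
\[
\frac12\dot F=\iint w(x)\cdot\nabla G_\sigma(x-y)\dd\rho^N\dd\varrho'+\frac12\iint(u-u')\cdot\nabla G_\sigma(x-y)\dd\varrho\dd\varrho'.
\]
Let $H_N=\frac\e2\|w\|^2+\frac12F$. In $\dot H_N$ the terms containing $w\cdot\nabla G_\sigma$ cancel. Proposition \ref{consist} and \eqref{comm} give
\[
\dot H_N+D\lesssim a(t)\Big((D+\|w\|^2)^{1/2}F^{1/2}+H_N+\e\|w\|\Big).
\]
Both systems have zero momentum, so $\int w\dd\rho^N=-\int u\dd\varrho$. By \eqref{poincare} and Lemma \ref{coerc}, $\|w\|^2\lesssim D+a^2F$. Therefore $\dot H_N+c\|w\|^2\lesssim a(t)(H_N+\e^2)$, and
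\[
\sup_{t<T}H_N(t)+\int_0^T\|w\|^2\dd t\lesssim H_N(0)+\e^2 .
\]
This estimate is deterministic. For independent initial positions,
\[
\mathbb E\iint G_\sigma\dd\varrho\dd\varrho'=-\frac1N\|\Lambda^{\sigma/2-1}\rho_0\|_0^2\le0,
\]
so $\mathbb EH_N(0)\lesssim\e+N^{-(2-\sigma)/d}$. Lemma \ref{coerc} completes the proof.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Proposition \ref{consist}]
At each point we find the scale $\ell$ below which $\rho^N$ stops resembling $\rho$. Above this scale we replace $w$ by its local averages. Below it, crude bounds suffice, because $F$ controls $\ell$.

We first record a cancellation. Let $m_r(y)=\int K_r(x,y)\rho(x)\dd x$. By antisymmetry,
\[
m_r(y)=\frac12\int\big(K_r(y+h,y)\rho(y+h)-K_r(y,y-h)\rho(y-h)\big)\dd h .
\]
The two values of $K_r$ differ by a translation by $h$ along the diagonal. Hence
\begin{equation}\label{mean}
\|m_r\|_{C^{2d}}\lesssim r^{2-s}.
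\end{equation}
Since $s\le\sigma$, at bounded scales we may replace $\sigma$ by $s$ on the left-hand side of \eqref{coercineq}.

\step{1}{The stopping scale.}
For $z\in\R^d$ and a power of two $r\ge r_0$, call $(z,r)$ {\it unbalanced} if
\[
|\theta_r*\varrho(z)|>\tfrac12\,\theta_r*\rho(z).
\]
This forces $r\lesssim1$, because $\varrho$ is periodic with mean zero. By \eqref{ibp} it also forces $\int_{B(z,r)}|\varrho_r|^2\gtrsim r^d$. Let $\Omega_r\subset\T^d$ consist of the points within distance $800r$ of some $z$ with $(z,r)$ unbalanced. Fubini's theorem gives $|\Omega_r|\lesssim\|\varrho_r\|_0^2$. Define
\[
\ell(x)=\max\Big\{8r_0,\ \sup_{(z,r)\text{ unbalanced}}\Big(8r-\frac{|x-z|}{100}\Big)\Big\}.
\]
This function is bounded, periodic and $\frac1{100}$-Lipschitz, and $\ell^{2-s}\lesssim r_0^{2-s}+\sum_rr^{2-s}1_{\Omega_r}$. No pair $(x,r)$ with $r>\ell(x)/8$ is unbalanced. Therefore
\begin{equation}\label{ell}
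\int_{\T^d}\ell^{2-s}\dd x\lesssim F,\qquad\rho^N(B(x,R))\approx R^d\quad\text{for }R\ge\ell(x)/2 .
\end{equation}
The Lipschitz bound also implies that every nonnegative periodic measure $\nu$ satisfies
\begin{equation}\label{avg}
\nu(\T^d)\lesssim\int_{\T^d}\ell(z)^{-d}\nu(B_z)\dd z,\qquad B_z:=B(z,\ell(z)).
\end{equation}

\step{2}{Averages of $w$.}
Put
\[
o_R(z)^2=R^{-2d}\iint_{B(z,10R)^2}|w-w'|^2\dd\rho^N\dd{\rho^N}',\qquad \mathcal O(z)^2=\|w\|^2_{L^2(\rho^N)}+\sum_rr^{-s}o_r(z)^2 .
\]
Then $o_R\lesssim R^{s/2}\mathcal O$ for all $R>0$. By Fubini's theorem, $\|\mathcal O\|_0^2\lesssim D_{\rho^N}[w]+\|w\|^2_{L^2(\rho^N)}$. Let
\[
W_r(x)=\frac{\theta_R*(w\rho^N)(x)}{\theta_R*\rho^N(x)}\bigg|_{R=\max\{r,\ell(x)\}} .
\]
Fix $z$, and let $R=\max\{r,\ell(z)\}$. On $B(z,4R)$ the averaging radius lies in $[0.96R,1.04R]$, and by \eqref{ell} the denominator is comparable to $R^d$. Subtracting from $w$ its $\rho^N$-mean over $B(z,10R)$, we obtain
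\begin{equation}\label{W}
R\sup_{B(z,4R)}|\nabla W_r|+R^{-d}\int_{B(z,4R)}|w-W_r|\dd\rho^N\lesssim o_R(z),\qquad\sup_{B(z,4R)}|W_r|\lesssim\mathcal O(z).
\end{equation}
For the second bound we also compare the means over the balls $B(z,10\cdot2^jR)$, up to radius of order one.

The sets $\{\ell\le r/4\}$ and $\{\ell\ge r/2\}$ are at distance at least $25r$. Choose a periodic $0\le\chi_r\le1$, equal to one on the first set and to zero on the second, with $|\nabla^j\chi_r|\lesssim r^{-j}$. Then $\chi_r=0$ for $r\le r_0$. Near the support of $\chi_r$ the averaging radius equals $r$, so there $r^j|\nabla^jW_r|\lesssim o_r$ for all $j\ge1$.

\step{3}{Decomposition.}
By antisymmetry, $\iint w\cdot K_r\dd\rho^N\dd\varrho'=I_r^1+I_r^2+I_r^3$, where
\begin{align*}
I^1_r&=\int\varphi_r\dd\varrho,\qquad\varphi_r(y)=\int W_r(x)\cdot K_r(x,y)\rho(x)\dd x,\\
I^2_r&=\iint\chi_r\chi_r'K_r\cdot\Big[(w-W_r)\dd\rho^N+\tfrac12(W_r-W_r')\dd\varrho\Big]\dd\varrho',\\
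I^3_r&=\iint(1-\chi_r\chi_r')K_r\cdot\Big[\tfrac12(w-w')\dd\rho^N\dd{\rho^N}'+\tfrac12(W_r-W_r')\dd\rho\dd\rho'-(w-W_r')\dd\rho^N\dd\rho'\Big].
\end{align*}
After summing over $r$, we shall bound everything except the first term of $I_r^3$ by
\[
S_1=\sum_{r_0\le r\lesssim1}r^{1-s}\int(o_r+r\mathcal O)|\varrho_r|\dd z\qquad\text{and}\qquad S_2=\int\sum_{r\le6\ell}r^{2-s}\ell^{s/2-1}\mathcal O\dd z .
\]
The Cauchy-Schwarz inequality, \eqref{coercineq} and \eqref{ell} give $S_1+S_2\lesssim\|\mathcal O\|_0F^{1/2}$.

\step{4}{Scales above $\ell$.}
Subtracting a constant from $W_r$ and using \eqref{mean}, we find
\begin{equation}\label{phi}
r^j|\nabla^j\varphi_r(y)|\lesssim r^{2-s}\Big(\sup_{B(y,r)}|\nabla W_r|+|W_r(y)|\Big),\qquad0\le j\le2d .
\end{equation}
By \eqref{ibp} and \eqref{W}, $\sum_r|\int\chi_r\varphi_r\dd\varrho|\lesssim S_1$.

In $I_r^2$, the inner integral is a smooth function of $y$ supported in ${\rm spt}\,\chi_r$, where $|\varrho|(B(y,r))\lesssim r^d$. By Step 2, its $j$th derivatives are $\lesssim r^{1-s-j}o_r(y)$ for $j\le2d$. So \eqref{ibp} gives $\sum_r|I_r^2|\lesssim S_1$.

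\step{5}{Scales below $\ell$.}
In all remaining terms we have $r\le5\ell$ at both $x$ and $y$. We localise the outer variable to $B_z$ by \eqref{avg}. Then only $r\le6\ell(z)$ contribute, \eqref{W} applies with $R\approx\ell(z)$, and $|\varrho|(B_z)\lesssim\ell(z)^d$. Thus \eqref{phi} gives
\[
\sum_r\Big|\int(1-\chi_r)\varphi_r\dd\varrho\Big|\lesssim S_2 .
\]
In the last term of $I_r^3$ we write $w-W_r'=(w-W_r)+(W_r-W_r')$. For $x\in B_z$ we have
\[
\int|K_r||W_r-W_r'|\rho'\dd y\lesssim r^{2-s}\ell(z)^{s/2-1}\mathcal O(z),\qquad\Big|\int(1-\chi_r\chi_r')K_r\,\rho'\dd y\Big|\lesssim\frac{r^{2-s}}{\ell(z)} .
\]
The second bound is trivial if $r>\ell(z)$. If $r\le\ell(z)$, then $\chi_r(x)=0$ and it follows from \eqref{mean}. Together with \eqref{W}, these bounds show that the second and third terms of $I^3_r$ sum to at most $CS_2$.

By the Cauchy-Schwarz inequality, the first terms of $I_r^3$ sum to at most $C(D_{\rho^N}[w]\,Z)^{1/2}$, where
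\[
Z=\iint_{|x-y|\le5\ell(x)}|x-y|^{2-\alpha}\dd\rho^N\dd{\rho^N}' .
\]
Pairs with $|x-y|\le r_0$ are controlled by \eqref{coercineq}. Consider a pair in this integral with $r/2<|x-y|\le r$, where $r>r_0$. Every $z\in B(x,r)$ satisfies $\ell(z)\ge r/12$ and $x,y\in B(z,2r)$. Positivity of the Bessel kernel gives $\rho^N(B(z,2r))\lesssim r^d(1+|\varrho_r(z)|)$. Hence
\[
Z\lesssim F+\sum_{r>r_0}r^{2-s}\int_{\{\ell\ge r/12\}}(1+|\varrho_r|^2)\dd z\lesssim F+\int\ell^{2-s}\dd z\lesssim F,
\]
which completes the proof.
\end{proof}

\end{document}
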